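# A short proof of the Dette–Tang limit theorem for function-on-function linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dette and Tang proved a Bahadur representation for the thin-plate spline estimator in function-on-function regression, and used it to obtain weak convergence in $C([0,1]^2)$. We give a short, self-contained proof of both results. It rests on one second-moment computation, used twice, and on the maximal inequality for finitely many Rademacher sums. Only fourth moments are needed. The proof also identifies the Gaussian limit: under the hypotheses of the theorem it is zero.

## 1. Introduction

The main theorem of Dette and Tang [DT, Theorem 3.3] states that the rescaled error of their estimator converges weakly in $C([0,1]^2)$ to a centred Gaussian process $Z$. It rests on a Bahadur representation (their Theorem 3.1), which also gives pointwise asymptotic normality (their Theorem 3.2). All references to [DT] are to the arXiv version.

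**Previous work.** The only proof I know is the original one. Following Shang and Cheng [SC], it derives the representation from Pinelis's exponential inequality, the Birman–Solomyak entropy bound, chaining, peeling and a fixed-point argument. It then verifies Lindeberg's condition using exponential tails. Tightness takes two further chaining arguments, one for each case of the theorem.

Sup-norm results for kernel ridge regression [YBP, SV, P] concern point-evaluation designs and do not contain this theorem. For spectral estimators in functional regression, the absence of non-degenerate limits in norm topology is due to Cardot, Mas and Sarda [CMS] and Crambes and Mas [CM].

**What is new.** We prove all three theorems without entropy bounds, chaining or a tightness criterion, and we use no lemma of [DT]. Two observations make this possible.

1. One Hilbert–Schmidt bound controls both the empirical Hessian and the empirical covariance of the scores. The first gives the Bahadur representation. The second controls the supremum of the linear term.
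2. The theorem's hypothesis on increments forces the rescaled variance itself to vanish. Hence $Z=0$, and a single upper bound proves weak convergence.

The use of a Hilbert–Schmidt bound for the Hessian is standard in regularized least squares; see [CD] and, for functional regression, [CY, LS].

We obtain a remainder smaller than that of [DT] by a power of the regularization parameter. We also drop their exponential moments and several rate conditions. Section 3 contains the whole proof. Section 4 discusses the hypotheses and is not needed for it.

## 2. Statement

Let $Q=[0,1]^2$, with points $x,y$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for $L^2$ inner products and norms. The pairs $(X_i,\varepsilon_i)$ are independent copies of $(X,\varepsilon)$, and
$$Y_i=T_i\beta_0+\varepsilon_i,\qquad (T_if)(t)=\int_0^1 f(s,t)X_i(s)\,ds .$$
The slope $\beta_0$ lies in the Sobolev space $\mathcal H=H^m(Q)$, where $m\ge2$. Put
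$$J(f,g)=\sum_{r=0}^m\binom mr\langle\partial_s^r\partial_t^{m-r}f,\ \partial_s^r\partial_t^{m-r}g\rangle,\qquad V(f,g)=\mathbb E\langle Tf,Tg\rangle,$$
$$\langle f,g\rangle_\lambda=V(f,g)+\lambda J(f,g),\qquad \|f\|_V^2=V(f,f).$$
The estimator $\hat\beta_n$ minimizes $n^{-1}\sum_i\|Y_i-T_i\beta\|_2^2+\lambda J(\beta,\beta)$ over $\mathcal H$.

The errors affect $\hat\beta_n$ only through $\xi_i(f)=\langle\varepsilon_i,T_if\rangle$. White noise is therefore allowed. In that case $\xi_i(f)$ is a stochastic integral, and the constant $\|\varepsilon_i\|_2^2$ is omitted from the criterion.

Throughout, $\lambda=\lambda_n$ is small and $L=\log(1/\lambda)$. Constants in $\lesssim$ are non-random and independent of $n$ and $\lambda$. We make four assumptions.

**(A1)** $X$ is centred, its covariance function is continuous, and its covariance operator is injective.

**(A2)** There are functions $\varphi_j\in\mathcal H$, indexed by $j=(k,\ell)\in\mathbb N^2$, whose span is $\|\cdot\|_\lambda$-dense, with $V(\varphi_j,\varphi_{j'})=\delta_{jj'}$ and $J(\varphi_j,\varphi_{j'})=\rho_j\delta_{jj'}$. For some $a\ge0$ and $D>a+\frac12$,
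$$\|\varphi_{k\ell}\|_\infty\lesssim(k\ell)^a,\qquad 1+\rho_{k\ell}\gtrsim(k\ell)^{2D}.$$

**(A3)** For all $g\in L^2[0,1]$,
$$\mathbb E\langle X,g\rangle^4\lesssim(\mathbb E\langle X,g\rangle^2)^2,\qquad \mathbb E(\langle\varepsilon,g\rangle\mid X)=0,\qquad \mathbb E(\langle\varepsilon,g\rangle^4\mid X)\lesssim\|g\|_2^4 .$$

**(A4)** $\lambda\to0$ and $n^{-1/2}\lambda^{-\varsigma}\to0$, where $\varsigma=\frac{2D-2a-1}{4Dm}+\frac{a+1}{2D}$.

Set
$$\gamma=\frac{2a+1}{2D},\qquad \delta=\varsigma-\frac1{2D}>0,\qquad w_j=\frac1{1+\lambda\rho_j},\qquad \sigma(x)^2=\sum_jw_j^2\varphi_j(x)^2,$$
$$v_n=n^{-1/2}\lambda^{-\varsigma}\big(\lambda^{1/2}+n^{-1/2}\lambda^{-1/(4D)}\big)(\log\log n)^{1/2}.$$
Define the linear term $U_n\in\mathcal H$, the bias $W\in\mathcal H$ and the remainder $R_n$ by
$$\langle U_n,f\rangle_\lambda=n^{-1/2}\sum_i\xi_i(f),\qquad \langle W,f\rangle_\lambda=\lambda J(\beta_0,f),\qquad \hat\beta_n-\beta_0=n^{-1/2}U_n-W+R_n .$$
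In the notation of [DT], $R_n=\hat\beta_n-\beta_0+S_{n,\lambda}(\beta_0)$.

**Theorem.** *Assume (A1)–(A4).*

**(a)** *We have $\|R_n\|_\lambda=O_p(\lambda^\delta L^{3/2}v_n)=o_p(v_n)$.*

*For (b) and (c), assume also that*
$$n\lambda^2\to0,\qquad \sqrt n\,v_n\to0,\qquad \sum_j\rho_j^2V(\beta_0,\varphi_j)^2<\infty.\tag{1}$$

**(b)** *If $\mathbb E(\langle\varepsilon,g\rangle^2\mid X)=\|g\|_2^2$ for all $g$, and $\sigma(x)^2\asymp\lambda^{-\gamma}$ at a point $x$, then $\sqrt n(\hat\beta_n-\beta_0)(x)/\sigma(x)$ converges in distribution to $N(0,1)$.*

**(c)** *Suppose there are $b,\vartheta\ge0$ such that, for small $\lambda$ and all $x,y\in Q$,*
$$\lambda^{(2b+1)/(2D)}\sum_jw_j^2|\varphi_j(x)-\varphi_j(y)|^2\lesssim|x-y|^{2\vartheta},\tag{H}$$
*and either (i) $b<a$, or (ii) $b=a$ and $\vartheta>1$. Then*
$$\mathbb G_n=\sqrt n\,\lambda^{\gamma/2}(\hat\beta_n-\beta_0)$$
*converges weakly in $C(Q)$ to the centred Gaussian process $Z$ with covariance*
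$$C_Z(x,y)=\lim_{n\to\infty}\lambda^\gamma\sum_jw_j^2\varphi_j(x)\varphi_j(y).$$
*More precisely, this limit exists and equals $0$, and $\|\mathbb G_n\|_\infty\to0$ in probability.*

Parts (a), (b) and (c) give Theorems 3.1, 3.2 and 3.3 of [DT]. Conditions (A1)–(A4) are weakenings of their Assumptions 1–5. Two of their hypotheses are read here exactly as their proof uses them.

- They write (H) with a $\limsup$ as $\lambda\to0$, and apply it uniformly in $x,y$ (Section A.4, Step 2). Section 4 below shows that uniformity cannot be dropped from the general form of the theorem.
- They assume that the conditional fourth-moment kernel of $\varepsilon$ lies in $L^2([0,1]^4)$, and bound its norm by a constant (proof of Lemma B.7). By Cauchy–Schwarz, this gives the last condition in (A3).

## 3. Proof

### Step 1. Three consequences of the assumptions

*Embedding.* By (A1), $\|\cdot\|_V$ is a norm and $\|f\|_V\lesssim\|f\|_2$. By Poincaré's inequality, each $f\in\mathcal H$ can be written as $p+g$, where $p$ is a polynomial of degree less than $m$ and $\|g\|_{H^m}^2\lesssim J(f,f)$. All norms on these polynomials are equivalent, so
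$$\|p\|_{H^m}\lesssim\|p\|_V\lesssim\|f\|_V+\|g\|_2 .$$
Thus $\|f\|_\lambda\lesssim\|f\|_{H^m}\lesssim\lambda^{-1/2}\|f\|_\lambda$, and $(\mathcal H,\|\cdot\|_\lambda)$ is a Hilbert space. The Sobolev embedding $H^2(Q)\subset C^{0,1/2}(Q)$ gives
$$\|f\|_\infty+\sup_{x\ne y}\frac{|f(x)-f(y)|}{|x-y|^{1/2}}\lesssim\lambda^{-1/2}\|f\|_\lambda.\tag{E}$$

The functions $e_j=w_j^{1/2}\varphi_j$ form an orthonormal basis, with $\|e_j\|_V^2=w_j$. Evaluation at $x$ is represented by $K_x=\sum_jw_j\varphi_j(x)\varphi_j$, and
$$\|K_x\|_\lambda^2=\sum_jw_j\varphi_j(x)^2,\qquad \|K_x\|_V=\sigma(x).$$

*Spectral sums.* By (A2), $w_{k\ell}\lesssim\min\{1,\lambda^{-1}(k\ell)^{-2D}\}$. There are $O((r+1)2^r)$ pairs with $2^r\le k\ell<2^{r+1}$. For $u\in\{0,a\}$ we therefore have
$$\sum_{k,\ell}w_{k\ell}(k\ell)^{2u}\lesssim\sum_{r\ge0}(r+1)2^{r(2u+1)}\min\{1,\lambda^{-1}2^{-2Dr}\}\lesssim\lambda^{-(2u+1)/(2D)}L .$$
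For the last step, split the sum at $2^r=\lambda^{-1/(2D)}$ and use $2D>2u+1$. Hence
$$N:=\sum_jw_j\lesssim\lambda^{-1/(2D)}L,\qquad \kappa^2:=\sup_x\|K_x\|_\lambda^2\lesssim\lambda^{-\gamma}L.\tag{S}$$
(The factor $L$ is missing from [DT, Lemma B.2]. It is needed for $N$, since about $M\log M$ pairs have $k\ell\le M$.) By (S) and (A4),
$$\eta:=N/\sqrt n\lesssim\lambda^\delta L\cdot n^{-1/2}\lambda^{-\varsigma}\lesssim\lambda^\delta L.\tag{2}$$

*Moments.* Minkowski's inequality and (A3) give
$$(\mathbb E\|Tf\|_2^4)^{1/2}\le\int_0^1\big(\mathbb E\,(Tf)(t)^4\big)^{1/2}dt\lesssim\|f\|_V^2 .$$
Conditioning on $X$ and using (A3) again, we obtain
$$\mathbb E\,\xi(f)=0,\qquad \mathbb E\|Tf\|_2^4+\mathbb E\,\xi(f)^4\lesssim\|f\|_V^4.\tag{M}$$
In particular, $\tau_i=\sum_j\xi_i(e_j)e_j$ converges in mean square and $\mathbb E\|\tau_i\|_\lambda^2\lesssim N$. We have $\xi_i(f)=\langle\tau_i,f\rangle_\lambda$; for white noise we use this version of $\xi_i$. The $\tau_i$ are independent and centred, so $U_n=n^{-1/2}\sum_i\tau_i$ satisfies $\mathbb E\|U_n\|_\lambda^2\lesssim N$.

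### Step 2. One operator bound

Define random self-adjoint operators $A$ and $B$ on $(\mathcal H,\|\cdot\|_\lambda)$ by
$$\langle Af,g\rangle_\lambda=\frac1n\sum_i\langle T_if,T_ig\rangle-V(f,g),$$
$$\langle Bf,g\rangle_\lambda=\frac1n\sum_i\xi_i(f)\xi_i(g)-\mathbb E\,\xi(f)\xi(g).$$

**Lemma.** *In operator norm, $\mathbb E\|A\|^2+\mathbb E\|B\|^2\lesssim\eta^2$.*

*Proof.* Each operator represents the centred average of $n$ independent copies of a non-negative symmetric bilinear form $q$. In both cases (M) gives $\mathbb E\,q(e_j,e_j)^2\lesssim w_j^2$. Two applications of Cauchy–Schwarz give
$$\mathbb E\,q(e_j,e_{j'})^2\le\mathbb E\big[q(e_j,e_j)\,q(e_{j'},e_{j'})\big]\lesssim w_jw_{j'} .$$
The expected squared Hilbert–Schmidt norm is therefore $\lesssim n^{-1}\sum_{j,j'}w_jw_{j'}=\eta^2$. The operator norm is no larger. ∎

### Step 3. Linearization, and parts (a) and (b)

Put $h=n^{-1/2}U_n-W$. Up to a constant, the criterion at $\beta_0+f$ equals
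$$\langle(I+A)f,f\rangle_\lambda-2\langle h,f\rangle_\lambda .$$
By the Lemma and (2), $\|A\|\le\frac12$ with probability tending to one. On this event the unique minimizer is $f=(I+A)^{-1}h$. Hence
$$R_n=-(I+A)^{-1}Ah,\qquad \|R_n\|_\lambda\le2\|A\|\,\|h\|_\lambda .$$
Cauchy–Schwarz gives $\|W\|_\lambda^2\le\lambda J(\beta_0,\beta_0)$. By the Lemma, (S) and (2),
$$\|R_n\|_\lambda=O_p\Big(\eta\big(\lambda^{1/2}+\sqrt{N/n}\,\big)\Big)=O_p(\lambda^\delta L^{3/2}v_n).$$
This proves (a).

Now assume (1). Since $\|R_n\|_\infty\le\kappa\|R_n\|_\lambda$,
$$\sqrt n\,\lambda^{\gamma/2}\|R_n\|_\infty=O_p(\lambda^\delta L^2\sqrt n\,v_n)=o_p(1).\tag{3}$$
By Cauchy–Schwarz and (1), uniformly in $x$,
$$\sqrt n\,|W(x)|=\sqrt n\,\lambda\Big|\sum_j\rho_jV(\beta_0,\varphi_j)\,w_j\varphi_j(x)\Big|\le o(1)\,\sigma(x).\tag{4}$$

In (b), the variables $\tau_i(x)=\xi_i(K_x)$ have variance $\sigma(x)^2$. By (M), their fourth moment is $\lesssim\sigma(x)^4$. Lyapunov's ratio is thus $O(1/n)$, so $U_n(x)/\sigma(x)$ is asymptotically standard normal. Together with (3) and (4), this proves (b).

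### Step 4. The rescaled variance vanishes

The sum in (H) equals $\|K_x-K_y\|_V^2$. Put
$$\Delta=\sup_{x,y}\|K_x-K_y\|_V,\qquad \sigma_*=\sup_x\sigma(x).$$
In case (i), $\lambda^\gamma\Delta^2\lesssim\lambda^{(a-b)/D}$. In case (ii), cut the segment from $x$ to $y$ into $r$ equal pieces. The triangle inequality gives $\|K_x-K_y\|_V\lesssim\lambda^{-\gamma/2}r^{1-\vartheta}$ for every $r$, so $\Delta=0$. In both cases
$$\lambda^\gamma L\Delta^2\to0.\tag{5}$$
This is our only use of (H).

Fix $x$ and consider the function
$$f(y)=V(K_x,K_y)=\sum_jw_j^2\varphi_j(x)\varphi_j(y).$$
Since $w_j\le1$, it lies in $\mathcal H$ and $\|f\|_V\le\sigma(x)$. Also $f(x)=\sigma(x)^2$, and $|f(y)-f(x)|\le\sigma(x)\Delta$ for all $y$. With $\mathbf 1$ the constant function,
$$\sigma(x)^2\|\mathbf 1\|_V\le\|f\|_V+\|f-f(x)\mathbf 1\|_V\lesssim\sigma(x)(1+\Delta).$$
As $\|\mathbf 1\|_V>0$, we get $\sigma_*\lesssim1+\Delta$. By (5),
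$$\lambda^\gamma L\sigma_*^2\to0.\tag{6}$$
Since $|V(K_x,K_y)|\le\sigma_*^2$, the limit $C_Z$ exists and is zero.

### Step 5. The supremum of the linear term, and part (c)

For independent centred random vectors $\zeta_1,\dots,\zeta_n$ in $\mathbb R^M$, we have the standard inequality
$$\mathbb E\max_r\Big|\sum_i\zeta_{ir}\Big|\le2\sqrt{2\log(2M)}\;\mathbb E\Big(\max_r\sum_i\zeta_{ir}^2\Big)^{1/2}.\tag{7}$$
To see it, insert independent random signs by symmetrization, at the cost of a factor 2. Condition on the $\zeta_i$ and put $v=\max_r\sum_i\zeta_{ir}^2$. Jensen's inequality and $\cosh z\le e^{z^2/2}$ bound the expected maximum by $u^{-1}\log(2M)+uv/2$ for every $u>0$. Now optimize in $u$.

Let $\Gamma\subset Q$ be a grid with mesh at most $\lambda^2$ and $O(\lambda^{-4})$ points. By (E),
$$\mathbb E\|U_n\|_\infty-\mathbb E\max_\Gamma|U_n|\lesssim\lambda^{1/2}\,\mathbb E\|U_n\|_\lambda\lesssim(\lambda N)^{1/2}\lesssim1 .$$
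Simultaneously for all $x$,
$$\frac1n\sum_i\tau_i(x)^2=\mathbb E\,\xi(K_x)^2+\langle BK_x,K_x\rangle_\lambda\lesssim\sigma_*^2+\kappa^2\|B\| .$$
Apply (7) to the vectors $(n^{-1/2}\tau_i(x))_{x\in\Gamma}$ and use the Lemma. This gives
$$\mathbb E\|U_n\|_\infty\lesssim1+\big(L\sigma_*^2+L\kappa^2\eta\big)^{1/2}.$$
By (S) and (2), $\lambda^\gamma L\kappa^2\eta\lesssim\lambda^\delta L^3\to0$. With (6), it follows that $\lambda^{\gamma/2}\,\mathbb E\|U_n\|_\infty\to0$. Finally, (3), (4) and (6) give
$$\|\mathbb G_n\|_\infty\le\lambda^{\gamma/2}\big(\|U_n\|_\infty+\sqrt n\,\|W\|_\infty+\sqrt n\,\|R_n\|_\infty\big)=o_p(1).$$
Thus $\mathbb G_n$ converges weakly in $C(Q)$ to $0$, which is the centred Gaussian process with covariance $C_Z=0$. ∎

## 4. Remarks on the hypotheses

**A more general form.** Beyond the conditions listed in the theorem's parts, the proof uses only (A1), (A4), a diagonalizing basis, and (E), (S), (M). The theorem therefore holds for any Hilbert function space and penalty with these properties. In (c), condition (H) may be replaced by (5).

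**The assumptions we dropped.** This generality matters, because two assumptions of [DT] that we do not use cannot hold as printed.

First, they require both white-noise covariance and an exponential moment of $\|\varepsilon\|_2$. By Parseval's identity, the former forces $\mathbb E(\|\varepsilon\|_2^2\mid X)=\infty$. Condition (A3) covers Gaussian white noise, and also centred $L^2$-valued errors independent of $X$ with $\mathbb E\|\varepsilon\|_2^4<\infty$.

Second, they require a product form $\varphi_{k\ell}=\psi_{k\ell}\otimes\chi_\ell$, which the thin-plate penalty does not admit. Indeed, the function $(s,t)\mapsto t$ has zero penalty, so its expansion involves only $\varphi_j$ with $\rho_j=0$. These are polynomials of degree less than $m$. Hence some $\chi_\ell$ is a polynomial of degree $d$ with $1\le d<m$. Insert $f=\psi_{k\ell}(s)\,r^{1-d}t^r$ into $J(\varphi_{k\ell},f)=\rho_{k\ell}V(\varphi_{k\ell},f)$ and let $r\to\infty$. Only the term with $d$ derivatives in $t$ survives, and it gives $\psi_{k\ell}^{(m-d)}=0$ for every $k$. This contradicts linear independence.

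Taken literally, the printed theorem thus holds vacuously, however its $\limsup$ is read. Our proof makes no use of this. The following examples show that its general form has content whether one keeps the thin-plate penalty or the product form. In both, $\varepsilon$ is standard Gaussian white noise independent of $X$.

**Example 1: the thin-plate penalty.** Let $m=8$ and let $X$ be Brownian motion. A diagonalizing basis exists by the spectral theorem, since $V$ is compact relative to $V+J$.

With $F(s,t)=\int_s^1f(u,t)\,du$, we have $\|f\|_V=\|F\|_2$. The Gagliardo–Nirenberg inequality gives
$$\|f\|_\infty\le\|\nabla F\|_\infty\lesssim\|F\|_2^{3/4}\|F\|_{H^8}^{1/4}\lesssim\lambda^{-1/8}\|f\|_\lambda .$$
Hence $N\lesssim\sum_j\|e_j\|_2^2\le\kappa^2\lesssim\lambda^{-1/4}$. So (S) and case (i) of (H) hold with $D=2$, $a=\frac12$ and $b=\vartheta=0$. Here $\varsigma=13/32$, and $\lambda=n^{-2/3}$ meets all the rate conditions.

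**Example 2: a product basis, and the need for uniformity in (H).** Let $u_1=1$ and $u_k(s)=\sqrt2\cos((k-1)\pi s)$ for $k\ge2$. Let $X$ be centred Gaussian with covariance eigenfunctions $u_k$ and eigenvalues $k^{-2}\log(ek)$. Put
$$\varphi_{k\ell}=k\,(\log ek)^{-1/2}\,u_k\otimes u_\ell,\qquad \rho_{k\ell}=(k\ell)^{10}.$$
Let $\mathcal H$ consist of the sums $f=\sum_jc_j\varphi_j$ with $J(f,f):=\sum_j\rho_jc_j^2<\infty$. By Cauchy–Schwarz this space embeds in $C^2(Q)$, so (E) holds.

Take $m=2$, $a=1$, $D=5$, $\beta_0=0$ and $\lambda=1/n$. Then $\varsigma=3/8$, and (A1)–(A4) and (1) hold. Let $M=\lceil\lambda^{-1/10}\rceil$, so that $\lambda^{-\gamma}\asymp M^3$ and $L\asymp\log M$.

The sum $\sum_\ell w_{k\ell}^2$ is $O(M/k)$ for $k\le M$ and $O((M/k)^{20})$ for $k>M$. Hence $\sigma_*^2\lesssim M^3/L$. It follows that $C_Z=0$, and that with $b=a$ the left side of (H) tends to zero. The pointwise $\limsup$ version of case (ii) therefore holds. We show that $\mathbb G_n$ nevertheless does not tend to zero.

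Take $x_r=(s_r,0)$ with $s_r=(r-\frac12)/M$ for $1\le r\le M$. The discrete cosine matrix $(M^{-1/2}u_k(s_r))_{k,r\le M}$ is orthogonal, so
$$\sum_{k\le M}\big(u_k(s_r)-u_k(s_{r'})\big)^2=2M\qquad(r\ne r').$$
Each term is at most 8, so the terms with $k>M/8$ contribute at least $M$. Keeping only these $k$ and $\ell=1$ gives $\|K_{x_r}-K_{x_{r'}}\|_V^2\gtrsim M^3/L$.

Given the $X_i$, the process $U_n$ is Gaussian with covariance $V(K_x,K_y)+\langle AK_x,K_y\rangle_\lambda$. The second term is uniformly $O_p(\kappa^2\eta)=o_p(M^3/L)$. With probability tending to one, the variables $G_r=\lambda^{\gamma/2}U_n(x_r)$ thus have conditional variances $\lesssim1/L$ and pairwise conditional $L^2$ distances $\gtrsim L^{-1/2}$.

We use two standard facts about a centred Gaussian vector in $\mathbb R^M$ [BLM]. If its pairwise $L^2$ distances are at least $d$, then $\mathbb E\max_r G_r\gtrsim d\sqrt{\log M}$ (Sudakov's inequality). Also, $\operatorname{Var}(\max_r G_r)\le\max_r\operatorname{Var}G_r$. Together with (3), these give
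$$\mathbb P(\|\mathbb G_n\|_\infty\ge c)\to1\quad\text{for some }c>0 .$$

So in the general form of the theorem, (H) cannot be read pointwise, and (5) cannot be relaxed to $\lambda^\gamma L\Delta^2=O(1)$. With $a=5/4$, $b=1$ and $\vartheta=0$ instead, the same model satisfies all hypotheses of case (i).

**Confidence regions.** Since $Z=0$, exact asymptotic coverage of simultaneous confidence regions does not follow from the limit theorem alone. We make no claim here about the coverage of the bootstrap regions in [DT].
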